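\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title[Khinchin's problem for rational dilations]{Khinchin's problem for
rational dilations\\ and a maximal inequality for GCD matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contrary to a conjecture of Khinchin, the averages of the integer dilates of a
bounded function need not converge almost everywhere. We show that convergence
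is restored if the integers are replaced by the rationals, ordered by height.
For every measure-preserving action of the multiplicative group of positive
rationals, the averages $N^{-2}\sum_{m,n\le N}f(T_{m/n}x)$ converge almost
everywhere when $f\in L^p$ and $p>p_0=1.2574\ldots$, where $p_0$ solves
$(p-1)^{1-1/p}=p-1/2$. The same holds for the averages of $f(rx)$ over Farey
fractions $r$. Both statements fail for $p<p_0$. The underlying maximal
inequality for greatest common divisor (GCD) matrices holds if and only if
$p>p_0$.
\end{abstract}

\maketitle

\section{Introduction}

By Weyl's equidistribution theorem, a Riemann integrable function $f$ of period
one satisfies
\begin{equation}\label{khin}
\lim_{N\to\infty}\frac1N\sum_{k=1}^N f(kx)=\int_0^1f(t)\,dt
\end{equation}
for every irrational $x$. Khinchin~\cite{khin} conjectured in 1923 that
\eqref{khin} holds for almost every $x$ when $f$ is the indicator function of
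any measurable set. Marstrand~\cite{mars} disproved this, and other
counterexamples were found by Bourgain~\cite{bo1} and by Quas and
Wierdl~\cite{qw}.

The known positive results on dilated functions are mostly of two kinds. Those
of the first kind restrict the Fourier coefficients of $f$. Berkes and
Weber~\cite{bw} showed that Koksma's condition of this type for \eqref{khin} is
essentially optimal. For the series $\sum c_kf(kx)$, nearly optimal criteria
were derived from the spectral norms of GCD matrices by Aistleitner, Berkes and
Seip~\cite{abs}, by Aistleitner, Berkes, Seip and Weber~\cite{absw}, and by
Lewko and Radziwi{\l}{\l}~\cite{lr}. As explained in \cite[Section~2]{absw},
that method is not available if one only knows that $f\in L^2$. Results of the
second kind allow a general $f$ but use a very thin set of dilations, such as a
finitely generated semigroup~\cite{mars,nair}. For recent work on Khinchin's
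problem along subsequences, see~\cite{ffqq,gz}.

In this paper we keep $f$ general and make the set of dilations larger. Let
$\cF_N$ be the set of fractions in $(0,1]$ with denominator at most $N$. We
will prove that every $f\in L^2(0,1)$ satisfies
\begin{equation}\label{farey}
\lim_{N\to\infty}\frac1{\#\cF_N}\sum_{r\in\cF_N}f(rx)=\frac1x\int_0^xf(t)\,dt
\qquad\text{for almost every }x\in(0,1).
\end{equation}
Thus the rational multiples of almost every number visit a given measurable set
with the expected frequency, although the integer multiples modulo one need not
do so. This follows from a pointwise ergodic theorem for the multiplicative
group $\Q_+$ of positive rationals. We also find the critical Lebesgue
exponent, which lies strictly between $1$ and $2$.

The three theorems are stated in Section~\ref{results}. Section~\ref{role}
relates them to GCD matrices, describes the examples that determine the
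exponent, and indicates the sources of the method. Section~\ref{aux} contains
the lemmas, and Section~\ref{proofs} the proofs of the theorems.

\section{Results}\label{results}

A \emph{system} is a probability space $(X,\mu)$ with invertible
measure-preserving maps $T_r$, $r\in\Q_+$, such that $T_{rs}=T_rT_s$. We write
$T_rf=f\circ T_r$. The \emph{logarithmic rotation} is the system
$T_rx=x+\log r$ on $\R/\Z$. Constants implied by $\ll$, $\gg$, $\asymp$ and $O$
may depend on the Lebesgue exponent. They never depend on the system or on $f$,
and any other dependence is shown by a subscript.

For $1<q\le2$ put
\[
h(q)=\Bigl(\frac1q\Bigr)^{1/q}\Bigl(1-\frac1q\Bigr)^{1-1/q}
=\frac{(q-1)^{1-1/q}}{q}.
\]
This function decreases from $1$ to $1/2$. Hence $2(1-h(q))-1/q$ increases from
$-1$ to $1/2$, and there is exactly one $p_0\in(1,2)$ with
\begin{equation}\label{p0}
2\bigl(1-h(p_0)\bigr)=\frac1{p_0}.
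\end{equation}
Its value is $p_0=1.2574\ldots$.

\begin{theorem}\label{th1}
Let $p_0<p<\infty$ and $\alpha>0$. For every system and every $f\in L^p(X)$,
the averages
\[
M_{N,\alpha}f(x)=\frac1{\alpha N^2}\sum_{m\le\alpha N}\ \sum_{n\le N}f(T_{m/n}x)
\]
converge almost everywhere as the real number $N$ tends to infinity, and
\begin{equation}\label{max}
\Bigl\|\sup_{N\ge1}|M_{N,\alpha}f|\Bigr\|_p\ll(1+|\log\alpha|)\,\|f\|_p.
\end{equation}
Conversely, consider the logarithmic rotation with $\alpha=1$. Then \eqref{max}
fails for $1\le p\le p_0$, and for $1\le p<p_0$ there is a non-negative
$f\in L^p$ with $\limsup_NM_{N,1}f=\infty$ almost everywhere.
\end{theorem}

The height of a reduced fraction $m/n$ is $\max(m,n)$. By M\"obius inversion
and dominated convergence, Theorem~\ref{th1} also gives the almost everywhere
convergence of the averages over the rationals of height at most $N$. These
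sets are not F{\o}lner sets, since multiplication by $2$ moves a positive
proportion of their elements outside. Lindenstrauss's theorem for amenable
groups~\cite{lind} therefore does not apply. Nor is there a spectral gap, which
is the basis of the ergodic theorems for balls in arithmetic groups
in~\cite{gn}.

For $\alpha=1$, convergence in $L^2$ norm is a known consequence of the
spectral theorem and Hal\'asz's theorem~\cite{hal}, by which
$|N^{-1}\sum_{n\le N}\chi(n)|^2$ has a limit for every character $\chi$ of
$\Q_+$. This also identifies the limit in Theorem~\ref{th1}, which need not be
an invariant function. We know of no earlier pointwise result for general
systems, even for bounded $f$.

The theorem applies to $T_n=S_{g(n)}$ for any measure-preserving flow $(S_t)$
and any real completely additive function $g$. So the differences $g(m)-g(n)$
always obey a pointwise ergodic theorem, whereas the values $g(n)$ may fail to
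do so. For the number of prime factors $\Omega(n)$, this failure was proved by
Loyd~\cite{loyd}.

\begin{theorem}\label{th2}
Let $p_0<p<\infty$ and $f\in L^p(0,1)$. Then \eqref{farey} holds, and
\begin{equation}\label{fareymax}
\int_0^1\sup_{N\ge1}\Bigl|\frac1{\#\cF_N}\sum_{r\in\cF_N}f(rx)\Bigr|^p\,dx
\ll\int_0^1|f(x)|^p\,dx.
\end{equation}
Conversely, for $1\le p<p_0$ there is a non-negative $f\in L^p(0,1)$ for which
the averages in \eqref{farey} are unbounded for almost every $x$.
\end{theorem}

Our last result concerns Khinchin's operators
$D_Nf(x)=N^{-1}\sum_{k\le N}f(kx)$ themselves. They become pointwise convergent
when composed with their adjoints.

\begin{theorem}\label{th3}
Let $p>p_0$ and $f\in L^p(\R/\Z)$. Then, for almost every $x$,
\[
D_N^*D_Nf(x)=\frac1{N^2}\sum_{m,n\le N}\frac1n\sum_{a=0}^{n-1}
f\Bigl(\frac{m(x+a)}n\Bigr)\longrightarrow\int_0^1f(t)\,dt .
\]
\end{theorem}

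We do not know whether almost everywhere convergence holds in
Theorems~\ref{th1} and~\ref{th2} at $p=p_0$. Our results concern averages, and
they do not settle the convergence problem for the series $\sum c_kf(kx)$ with
general $f\in L^2$.

\section{The role of GCD matrices and certain extremal functions}\label{role}

Let $(B_N)$ be a sequence of finite linear combinations of the $T_r$ with
non-negative coefficients, and let $1\le p<\infty$. The following statements
about the operator $f\mapsto\sup_N|B_Nf|$ are equivalent:
\begin{itemize}
\item[(a)] it is bounded on $\ell^p(\Q_+)$, where $\Q_+$ acts on itself;
\item[(b)] it is bounded on $L^p(X)$, uniformly over all systems;
\item[(c)] it is bounded on $L^p(\R/\Z)$ for the logarithmic rotation.
\end{itemize}
That (a) implies (b) is Calder\'on's transference principle~\cite{cal}, applied
to finitely many $B_N$ at a time and hence to a group $\Z^d$. Clearly (b)
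implies (c). To pass from (c) to (a), let $c\ge0$ be finitely supported on
$\Q_+$, apply (c) to $\sum_rc(r)\one_{[\log r,\log r+\ve]}$, and let
$\ve\to0$. The points $\log r$ are distinct modulo one because $e$ is
transcendental, so any finitely many of these arcs are disjoint for small
$\ve$.

The height of $j/k$ is $\max(j,k)/\gcd(j,k)$. Let $\Gamma_N$ be the infinite
GCD matrix with entries
\[
\Gamma_N(j,k)=N^{-2}\,\one\bigl(\max(j,k)\le N\gcd(j,k)\bigr),\qquad j,k\ge1.
\]
Since $\sum d^{-2}<\infty$, the maximal functions formed with all pairs $(m,n)$
and with coprime pairs are comparable for non-negative functions. After
clearing denominators in (a), Theorem~\ref{th1} therefore shows that
\begin{equation}\label{gcd}
\sum_{j=1}^\infty\ \sup_{N\ge1}\Bigl|\sum_{k=1}^\infty\Gamma_N(j,k)c_k\Bigr|^p
\ll\sum_{k=1}^\infty|c_k|^p
\end{equation}
holds for all sequences $(c_k)$ if and only if $p>p_0$. Each $\Gamma_N$ has
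spectral norm at most $1$. For $p=2$, inequality \eqref{gcd} says that the
spectral norm stays bounded when $N$ is allowed to change from row to row.

It is easy to see why there is no such inequality for integer dilations. Most
of the numbers $\log m$ with $m\le N$ are close to $\log N$, so by varying $N$
one can reach a short interval from far away. In $\log(m/n)$ this drift
cancels. A weaker drift survives in the following example.

Let $Y\ge2$ be an integer. Let $X$ consist of the pairs $(\sigma,z)$, where
$z\in\R/2Y\Z$ and $\sigma$ has a coordinate $\sigma_\ell\in\{0,1\}$ for each
prime $\ell\le e^Y$. Give $X$ the uniform probability measure. For these primes
let $T_\ell$ change $\sigma_\ell$ and nothing else, and let all larger primes
act trivially. With $|\sigma|=\sum\sigma_\ell$ and $\vartheta=(q-1)^{-1/q}$,
put
\begin{equation}\label{extremal}
\Psi=z+\sum_\ell\sigma_\ell\log\ell\pmod{2Y},\qquad
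f_Y=\vartheta^{|\sigma|}\,\one(\Psi\in[-2,2]).
\end{equation}
If $mn$ is squarefree and $\sigma_\ell=0$ for all $\ell\mid mn$, then $T_{m/n}$
increases $\Psi$ by $\log mn$, which is usually close to $2\log N$. We will see
that these pairs have total weight $\gg(\log N)^{-2(1-h(q))}$ on average.
Varying $N$ gains a factor $(\log N)^{1/q}$ in $L^q$. The two effects balance
when \eqref{p0} holds.

The positive results amount to showing that this example is the worst one. As
in Stein's treatment of spherical means~\cite{stein2}, we compare our averages
with smoother ones, here their logarithmic means. These are handled by Rota's
reverse martingale argument~\cite{rota}, a variant of which Bourgain~\cite{bo2}
applied to other arithmetic convergence problems. The comparison can be viewed
as a pointwise counterpart of the fact that the modulus of the mean value of a
multiplicative function varies slowly~\cite{gs}. From proofs of Hal\'asz's
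theorem (see~\cite{ghs}) we borrow the device of extracting prime factors by
the identity $\log=\Lambda*1$. We also use the classical representation of the
zeta distribution by independent Poisson variables. The main new steps are the
contraction estimate for sparse functions in Lemma~\ref{step}, its iteration in
Lemma~\ref{smooth}, and the exchange of prime factors in Lemma~\ref{compare}.

\section{Auxiliary results}\label{aux}

In this section we fix a system and an exponent $q\in(p_0,2]$, and write
$h=h(q)$. We also fix $\beta\in(0,1)$, depending only on $q$, such that
\begin{equation}\label{beta}
2\beta(1-h)>1/q.
\end{equation}
Since $h\ge1/2$, this implies $\beta>1/q$. The function $f$ is always bounded
and non-negative. For real $u,v$ put
\[
A(u)=e^{-u}\sum_{m\le e^u}T_m,\qquad A^*(v)=e^{-v}\sum_{n\le e^v}T_{1/n},
\qquad K(u,v)=A(u)A^*(v).
\]
Thus $M_{N,\alpha}=K(v+w,v)$ with $v=\log N$ and $w=\log\alpha$. These
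operators are contractions on every $L^p$, and
\begin{equation}\label{mono}
K(u,v)f\le e^{2r}K(u+r,v+r)f\qquad(r\ge0).
\end{equation}

The letter $d$ denotes a prime power, $\Lambda$ is von Mangoldt's function,
$\gamma$ is Euler's constant, and $\lambda(d)=\Lambda(d)/(d\log d)$. We use the
prime number theorem and Mertens's estimate (see~\cite{mv}) in the forms
\begin{align}
\sum_{d\le y}\frac{\Lambda(d)}d&=\log y-\gamma+O(1/\log y)&&(y\ge2),
\label{pnt}\\
\sum_{s<\log d\le t}\lambda(d)&=\log(t/s)+O(1/s)&&(1\le s<t).\label{mertens}
\end{align}
In particular, those $d$ for which $\log d$ exceeds $s$ and lies in a given
interval of length one have total weight $\sum\lambda(d)\ll1/s$.

A \emph{Poisson integer} with summable means $(\theta_d)$ is a product
$\prod d^{\nu_d}$, where the $\nu_d$ are independent Poisson variables with
means $\theta_d$. When independent Poisson integers are multiplied, their means
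add. We have $\exp\sum_d\lambda(d)d^{-s}=\zeta(1+s)$ for $s>0$. Comparing
coefficients shows that the Poisson integer with means $\lambda(d)d^{-s}$
equals $m$ with probability $m^{-1-s}/\zeta(1+s)$. Likewise, the Poisson
integer $\mathbf m$ with means $\lambda(d)\one(\log d\le R)$, $R\ge1$,
satisfies
\begin{equation}\label{poisson}
\p(\mathbf m=m)\le\frac1{Z_R\,m},\quad\text{with equality for }m\le e^R,
\end{equation}
where $Z_R=\exp\sum_{\log d\le R}\lambda(d)\asymp R$.

\begin{lemma}\label{mart}
Let $(m_k,U_k)_{k\ge1}$ be random elements of $\N\times\R$, and let $\xi$ be a
random element of $\{0,1\}$. Assume that $(\xi,m_1,U_1)$ and the increments
$(m_k/m_{k-1},U_k-U_{k-1})$, $k\ge2$, are independent. Using regular
conditional probabilities, put
\[
g_{k,y}=\sum_m\p(\xi=1,\ m_k=m\mid U_k=y)\,T_mf.
\]
Let $x$ have distribution $\mu$ and be independent of all these variables. Then
$V_k=g_{k,U_k}(T_{m_k}^{-1}x)$ converges almost surely, and
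$\E\sup_kV_k^q\ll\|f\|_q^q$. Moreover, if $\eta>0$ and
$\Delta(a,b)=(a-e^\eta b)_++(b-e^\eta a)_+$, then
\begin{equation}\label{energy}
\sum_{k\ge2}\E\,\Delta(V_{k-1},V_k)^q\ll_\eta\|f\|_q^q.
\end{equation}
\end{lemma}

\begin{proof}
The point $x_k=T_{m_k}^{-1}x$ has distribution $\mu$ and is independent of
$\xi$ and the whole process, because each $T_m$ preserves $\mu$. Let
$\mathcal G_k$ be the $\sigma$-field generated by $x_k$, $U_k$ and the
increments of index greater than $k$. These $\sigma$-fields decrease. Since
$f(x)=f(T_{m_k}x_k)$, we have $V_k=\E(\xi f(x)\mid\mathcal G_k)$. The first two
claims follow from the reverse martingale convergence theorem and Doob's
inequality.

The function $B(a,b)=a^q-b^q-qb^{q-1}(a-b)$ on $[0,\infty)^2$ is continuous,
homogeneous of degree $q$, and positive for $a\ne b$. By compactness,
$\Delta(a,b)^q\ll_\eta B(a,b)$. The martingale property gives
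$\E B(V_{k-1},V_k)=\E V_{k-1}^q-\E V_k^q$, and summing over $k$ proves
\eqref{energy}.
\end{proof}

\begin{lemma}\label{logmeans}
Let $w\in\R$ and $L_Yf=Y^{-1}\int_0^YK(v+w,v)f\,dv$. Then $L_Yf$ converges
almost everywhere as $Y\to\infty$, and
\[
\Bigl\|\sup_{Y\ge1+|w|}L_Yf\Bigr\|_q\ll\|f\|_q.
\]
\end{lemma}

\begin{proof}
Put $s_k=1+1/k$. Let $m_k$ be a Poisson integer with means
$\lambda(d)d^{-1/k}$, let $z_k$ be exponentially distributed with rate $s_k$,
and let $\xi$ be a fair coin. We take $(m_k)$, $(z_k)$ and $\xi$ to be
independent, and both sequences to have independent increments. For $(m_k)$
this is possible because the means increase with $k$. For $(z_k)$, let
$z_{k+1}-z_k$ be zero with probability $s_{k+1}/s_k$ and otherwise exponential
with rate $s_{k+1}$; Laplace transforms show that this gives the right
distribution.

With $c_k=s_k/\zeta(s_k)\sim1/k$, we have
\[
\p(m_k=m,\ \log m_k+z_k\in du)=c_ke^{-s_ku}\,\one(m\le e^u)\,du.
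\]
So $\log m_k+z_k$ has density $\rho_k(u)=c_k\lfloor e^u\rfloor e^{-s_ku}$.
Apply Lemma~\ref{mart} with $U_k=\log m_k+z_k-\xi w$. For $v\ge0$ we can take
\[
g_{k,v}=\frac{c_ke^{-(v+w)/k}}{\rho_k(v)+\rho_k(v+w)}\,A(v+w)f,
\]
and therefore
\begin{equation}\label{abel}
\E(V_k\mid x,\ \xi=0)=\int_0^\infty W_k(v)\,K(v+w,v)f(x)\,dv,\quad
W_k(v)=\frac{c_k^2e^{-(2v+w)/k}}{\rho_k(v)+\rho_k(v+w)}.
\end{equation}
As $\rho_k(u)\le c_ke^{-u/k}$, we have $W_k(v)\gg1/k$ for $k\ge|w|$ and
$0\le v\le k$. Taking $k=\lceil Y\rceil$ gives
$L_Yf(x)\ll\E(\sup_kV_k\mid x)$ for $Y\ge1+|w|$. This proves the maximal
inequality.

By bounded convergence, \eqref{abel} has a limit for almost every $x$. For
fixed $w$ and $k\to\infty$ we have, uniformly in $v\ge0$,
\[
W_k(v)=\frac{e^{-v/k}}{2k}\bigl(1+o(1)+O_w(e^{-v})\bigr).
\]
Since $F(v)=K(v+w,v)f(x)$ is bounded, it follows that
$Y^{-1}\int_0^\infty e^{-v/Y}F(v)\,dv$ converges, first along integers $Y$ and
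then along real $Y$. For non-negative $F$, the Hardy--Littlewood Tauberian
theorem \cite[Chapter~5]{mv} says that $Y^{-1}\int_0^YF(v)\,dv$ then has the
same limit.
\end{proof}

The next three lemmas concern functions on $X\times\R^2$. The two real
coordinates record the sizes of the numerator and the denominator. The maps
\[
\pi_d^+(x,u,v)=(T_dx,\,u-\log d,\,v),\qquad
\pi_d^-(x,u,v)=(T_d^{-1}x,\,u,\,v-\log d)
\]
commute and preserve the product of $\mu$ and Lebesgue measure. Put
$\cS_dG=G\circ\pi_d^++G\circ\pi_d^-$, and for $0\le s<t$ define
\[
\cB_{s,t}=\beta\sum_{s<\log d\le t}\lambda(d)\,\cS_d,\qquad
b_{s,t}=2\beta\sum_{s<\log d\le t}\lambda(d),\qquad
\cQ_{s,t}=e^{-b_{s,t}}\exp\cB_{s,t}.
\]
Then $\cQ_{0,t}=\cQ_{0,s}\cQ_{s,t}$. Expanding the exponential gives
\begin{equation}\label{Qprob}
\cQ_{s,t}G(x,u,v)
=\E\,G(T_{\mathbf m/\mathbf n}x,\,u-\log\mathbf m,\,v-\log\mathbf n),
\end{equation}
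where $\mathbf m,\mathbf n$ are independent Poisson integers with means
$\beta\lambda(d)\one(s<\log d\le t)$.

For $x\in X$ and $w\in\R$ we call $\{(x,v+w,v):v\in\R\}$ a \emph{diagonal}. Its
\emph{segments} are the parts with $i\le v<i+1$, $i\in\Z$. The map
$\pi_d^+\pi_d^-$ shifts every diagonal along itself by $\log d$. The next lemma
rests on this fact, which has no analogue for integer dilations.

\begin{lemma}\label{step}
Let $\tau<2\beta(1-h)$. There are $\delta,\kappa\in(0,1)$ and $t_*\ge3$,
depending only on $q$ and $\tau$, with the following property. If $t\ge t_*$,
and if $G\ge0$ is in $L^q$ and vanishes outside at most $\kappa t$ segments of
each diagonal, then
\[
\|\cQ_{te^{-\delta},t}\,G\|_q\le e^{-\tau\delta}\|G\|_q.
\]
\end{lemma}

\begin{proof}
Assume $\|G\|_q=1$. We omit the subscripts $te^{-\delta},t$, and all sums are
over $te^{-\delta}<\log d\le t$. Put $G_d(z)=G(z)$ if $G(\pi_d^+\pi_d^-z)=0$,
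and $G_d(z)=0$ otherwise. For fixed $z$, the inequality $G(\pi_d^+\pi_d^-z)>0$
confines $\log d$ to at most $\kappa t$ intervals of length one. By
\eqref{mertens} these $d$ have total weight $O(\kappa)$. Hence
\begin{equation}\label{isolate}
\sum_d\lambda(d)\,\|G-G_d\|_q^q\ll\kappa.
\end{equation}

Let $P_d=\{G_d>0\}$. The weighted arithmetic--geometric mean inequality gives
$yz^{q-1}\le h(y^q+z^q)$ for $y,z\ge0$. We use it only where both numbers are
positive. For $\pi=\pi_d^\pm$ this yields
\[
\int(G_d\circ\pi)\,G_d^{q-1}
\le h\int G_d^q\,\bigl(\one_{P_d}\circ\pi^{-1}+\one_{P_d}\circ\pi\bigr).
\]
The map $\pi_d^+\pi_d^-$ sends $(\pi_d^-)^{-1}z$ to $\pi_d^+z$, so at most one
of these two points lies in $P_d$. The same is true of $(\pi_d^+)^{-1}z$ and
$\pi_d^-z$. Adding the inequalities for the two signs, we get
$\int(\cS_dG_d)G_d^{q-1}\le2h$.

The functions $G_d$ and $G-G_d$ have disjoint supports. H\"older's inequality
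therefore gives
\[
\int(\cS_dG)\,G^{q-1}\le2h+2\|G-G_d\|_q+2\|G-G_d\|_q^{q-1}
\le2h+4\|G-G_d\|_q^{q-1}.
\]
Summing over $d$, and using \eqref{isolate} and H\"older's inequality again, we
obtain
\[
\int(\cB G)\,G^{q-1}\le hb+O(\kappa^{1-1/q}).
\]
The operator $\cB$ has norm at most $b$ on $L^q$, and
$b=2\beta\delta+O(1/t)$. Since $(y+z)^q\le y^q+qy^{q-1}z+z^q$ for $y,z\ge0$ and
$1<q\le2$, we find that
\[
\|(\exp\cB)G\|_q\le\|G+\cB G\|_q+O(b^2)\le1+hb+O(b^q+\kappa^{1-1/q}).
\]
Consequently
\[
\log\|\cQ G\|_q\le-2\beta(1-h)\delta+O(\delta^q+\kappa^{1-1/q}+1/t).
\]
Choose first $\delta$ small, then $\kappa$ small and $t_*$ large.
\end{proof}

For $G\ge0$ define
\[
G^\sharp(x,w)=\sup_{v\in\R}\Bigl(\int_v^{v+1}G(x,y+w,y)^q\,dy\Bigr)^{1/q},
\qquad\|G\|_*=\|G^\sharp\|_{L^q(X\times\R)}.
\]
Then $\|G\|_*\le\|G\|_q$, the map $G\mapsto G^\sharp$ is countably subadditive,
and
\begin{equation}\label{sharp}
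(G\circ\pi_d^\pm)^\sharp(x,w)=G^\sharp(T_d^{\pm1}x,\,w\mp\log d).
\end{equation}
By \eqref{Qprob}, the operators $\cQ_{s,t}$ do not increase $\|\cdot\|_*$.

\begin{lemma}\label{smooth}
For $t\ge1$ and non-negative $G\in L^q$ we have
$\|\cQ_{0,t}G\|_*\ll t^{-1/q}\|G\|_q$.
\end{lemma}

\begin{proof}
By \eqref{beta} we can apply Lemma~\ref{step} with some $\tau>1/q$. Put
$t_j=te^{-j\delta}$, and let $J\ge0$ be the least index with $t_J<t_*$.
Starting from $G_0=G$, we define $G_{j+1}$ for $j<J$ as follows. Call a segment
heavy if the integral of $G_j^q$ over it exceeds $1/(\kappa t_j)$ times the
integral over its diagonal. Each diagonal has at most $\kappa t_j$ heavy
segments. Let $G_j'$ be the restriction of $G_j$ to the heavy segments, and put
\[
G_j''=G_j-G_j',\qquad G_{j+1}=\cQ_{t_{j+1},t_j}G_j'.
\]
Lemma~\ref{step} gives $\|G_j\|_q\le e^{-j\tau\delta}\|G\|_q$. An interval of
length one meets at most two segments, so
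$\|G_j''\|_*\le(2/(\kappa t_j))^{1/q}\|G_j\|_q$. Also
$\|G_J\|_*\le\|G_J\|_q\ll t_J^{-1/q}\|G_J\|_q$. From the identity
\[
\cQ_{0,t}G=\sum_{j<J}\cQ_{0,t_j}G_j''+\cQ_{0,t_J}G_J
\]
we conclude that
\[
\|\cQ_{0,t}G\|_*\ll t^{-1/q}\|G\|_q\sum_{j\ge0}e^{-j\delta(\tau-1/q)}
\ll t^{-1/q}\|G\|_q.\qedhere
\]
\end{proof}

Lemma~\ref{smooth} controls an average over $w$, and we need a bound for each
single $w$. Put $\phi(y)=e^{-y}\one(y\ge0)$ and
\[
\Phi G(x,u,v)=\iint G(x,u-y,v-z)\,\phi(y)\phi(z)\,dy\,dz.
\]

\begin{lemma}\label{trace}
Let $R=2^k$ with $k\in\N$, and let $w\in\R$. For non-negative $G\in L^q$ we have
\[
\Bigl\|\sup_{v\in\R}\,\Phi\cQ_{0,R}G(\cdot,v+w,v)\Bigr\|_{L^q(X)}
\ll R^{-2/q}\|G\|_q.
\]
\end{lemma}

\begin{proof}
By translating $G$ we reduce to $w=0$, and we then use $w$ as a variable. For
$H\ge0$ write $\mathcal N(H)=\|\sup_v\Phi H(\cdot,v,v)\|_{L^q(X)}$. In the
integral defining $\Phi H(x,v,v)$ substitute $w=z-y$ and $r=\min(y,z)$, so that
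$y+z=|w|+2r$. For fixed $w$ we then integrate along a diagonal, and we get
$\Phi H(x,v,v)\le2\int e^{-|w|}H^\sharp(x,w)\,dw$. Thus
\begin{equation}\label{N1}
\mathcal N(H)\le2\int e^{-|w|}\,\|H^\sharp(\cdot,w)\|_{L^q(X)}\,dw\ll\|H\|_*.
\end{equation}
For $t\ge2$, let
\[
\psi(w)=\sum_{t/2<\log d\le t}\lambda(d)
\bigl(e^{-|w-\log d|}+e^{-|w+\log d|}\bigr).
\]
By \eqref{mertens} we have $\|\psi\|_1\ll1$ and $\|\psi\|_\infty\ll1/t$, and so
$\|\psi\|_{q/(q-1)}\ll t^{-1/q}$. Hence \eqref{sharp} and the first inequality
in \eqref{N1} give
\begin{equation}\label{N2}
\mathcal N(\cB_{t/2,t}H)\le2\int\psi(w)\,\|H^\sharp(\cdot,w)\|_{L^q(X)}\,dw
\ll t^{-1/q}\|H\|_*.
\end{equation}

Comparing power series shows that, on non-negative functions,
\[
\exp\cB_{0,t}-\exp\cB_{0,t/2}\le\cB_{t/2,t}\exp\cB_{0,t}.
\]
Sum this over $t=2,4,\dots,2^k$. As $e^{b_{0,t}}\asymp t^{2\beta}$, we obtain
\[
\cQ_{0,R}G\ll R^{-2\beta}\Bigl(\cQ_{0,1}G
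+\sum_{i=1}^k2^{2\beta i}\,\cB_{2^{i-1},2^i}\cQ_{0,2^i}G\Bigr).
\]
Now \eqref{N1}, \eqref{N2}, Lemma~\ref{smooth} and the inequality $\beta>1/q$
yield
\[
\mathcal N(\cQ_{0,R}G)\ll R^{-2\beta}\sum_{i=0}^k2^{(2\beta-2/q)i}\,\|G\|_q
\ll R^{-2/q}\|G\|_q.\qedhere
\]
\end{proof}

We can now bound each average by a short logarithmic mean, with errors that are
summable over all scales.

\begin{lemma}\label{compare}
Let $0<\eta\le1/2$. There is an integer $k_0=k_0(\eta)$ with the following
property. For every $f$ and every $w\in\R$ there are functions $E_k\ge0$ on $X$
with $\sum_k\|E_k\|_q^q\ll_\eta\|f\|_q^q$ such that
\begin{equation}\label{comp}
K(v+w,v)f\le\frac{e^{24\eta}}{\eta Y}
\int_{v+4\eta}^{v+4\eta+\eta Y}K(t+w,t)f\,dt+E_k
\end{equation}
whenever $k\ge k_0$, $Y=2^k\ge2|w|$ and $v\in\eta\Z\cap[Y,2Y]$.
\end{lemma}

\begin{proof}
For $t>\gamma$ let $d(t)$ be the least $d$ with
$\gamma+\sum_{d'\le d}\Lambda(d')/d'\ge t$, and put $S_t=T_{d(t)}$. The set
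$\{t:d(t)=d\}$ is an interval of length $\Lambda(d)/d$, and \eqref{pnt} gives
\begin{equation}\label{dt}
\log d(t)=t+O(1/t).
\end{equation}
Put $I_k=[k^2,4\cdot2^k]$, $J_k=[k^2,5\cdot2^k]$ and $R=8Y$. We take $k_0$
large in terms of $\eta$. For $v$ as in the statement, $u=v+w$ lies in
$[Y/2,3Y]$.

\smallskip
\emph{Step 1: extracting two prime powers.} We have
$\log m=\int_{\{t:\,d(t)\mid m\}}d(t)\,dt$. Let $l_k(m)$ be the same integral
restricted to $t\in I_k$, and put
\begin{equation}\label{Ak}
A_k(u)=\frac{e^{-u}}u\sum_{m\le e^u}l_k(m)T_m
=\frac1u\int_{I_k}\sum_m\frac{S_aT_m}m\,\phi\bigl(u-\log(d(a)m)\bigr)\,da.
\end{equation}
Define $A_k^*(v)$ in the same way, with the inverse maps. If $m\le e^{3Y}$ and
$d(t)\mid m$, then $t\le4Y$. Hence
\[
\sum_{m\le e^u}(u-l_k(m))\le\sum_{m\le e^u}(u-\log m)+k^2e^u\le(1+k^2)e^u,
\]
and all terms on the left are non-negative. So $K(u,v)-A_k(u)A_k^*(v)$ is a
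positive operator of norm $O(k^2/Y)$ on $L^q$. Let $E_k'$ be the maximum of
$(K(u,v)-A_k(u)A_k^*(v))f$ over the $O(Y/\eta)$ admissible values of $v$. Then
\begin{equation}\label{E1}
\sum_k\|E_k'\|_q^q\ll_\eta\sum_kk^{2q}2^{k(1-q)}\|f\|_q^q\ll\|f\|_q^q.
\end{equation}

\smallskip
\emph{Step 2: reserving part of the numerator.} Put $\ve=(1-\beta)/20$. For
$j\ge k_0$ let $\Pi_j$ be independent Poisson processes on $J_j$ with intensity
$\ve2^{-j}\,dt$. Start from $(m_{k_0-1},U_{k_0-1})=(1,0)$ and put
\[
m_j=m_{j-1}\prod_{t\in\Pi_j}d(t),\qquad
U_j=U_{j-1}+\begin{cases}
\sum_{t\in\Pi_j}t&\text{if }\#\Pi_j=2,\\
\sum_{t\in\Pi_j}\log d(t)&\text{otherwise.}
\end{cases}
\]
By \eqref{dt} we always have $|U_j-\log m_j|\ll\sum_{i\ge k_0}i^{-2}$. We may
therefore assume that $|U_j-\log m_j|\le\eta$, and also that
$|t-\log d(t)|\le\eta$ for $t\ge k_0^2$. Let $g_{j,y}$ and $V_j$ be given by
Lemma~\ref{mart} for this process, with $\xi=1$. The same process is used for
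all $k$.

The sum of the intensities at $t$ is at most $10\ve/t$. Thus $m_{k-1}$ is a
Poisson integer with means at most $(1-\beta)\lambda(d)\one(\log d\le R)$.
Choose Poisson integers $\mathbf m'$ and $\mathbf n$, independent of each other
and of the $\Pi_j$, such that both $\mathbf m=m_{k-1}\mathbf m'$ and
$\mathbf n$ have means $\lambda(d)\one(\log d\le R)$. Put
\[
\cR G(x,s,t)
=\E\,G(T_{\mathbf m'/\mathbf n}x,\,s-\log\mathbf m',\,t-\log\mathbf n).
\]
The means of $\mathbf m'$ and $\mathbf n$ are at least $\beta\lambda(d)$ for
$\log d\le R$. By \eqref{Qprob},
\begin{equation}\label{factor}
\cR=\cQ_{0,R}\,\cR'\qquad\text{with a positive contraction $\cR'$ on $L^q$.}
\end{equation}

Let $\nu$ be the distribution of $U_{k-1}$. For $I=I_k$ or $I=J_k$ define,
suppressing the variable $x$,
\[
G_I(s,t)=\one_I(t)\int\one_I(s-y)\,S_{s-y}S_t^{-1}g_{k-1,y}\,d\nu(y).
\]
By the definition of $g_{k-1,y}$ and Fubini's theorem,
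\[
\Phi\cR G_I(s,t)=\E\iint_{I^2}S_aS_b^{-1}T_{\mathbf m/\mathbf n}f\;
\phi(s-a-U_{k-1}-\log\mathbf m')\,\phi(t-b-\log\mathbf n)\,da\,db.
\]
The two arguments of $\phi$ are within $2\eta$ of $s-\log(d(a)\mathbf m)$ and
$t-\log(d(b)\mathbf n)$, respectively. Moreover,
$\phi(z)\le e^{4\eta}\phi(z'+2\eta)$ whenever $|z-z'|\le2\eta$. Together with
\eqref{Ak} and the case of equality in \eqref{poisson}, this gives
\begin{equation}\label{lower}
uv\,A_k(u)A_k^*(v)f\le e^{8\eta}Z_R^2\,\Phi\cR G_{I_k}(u+2\eta,v+2\eta).
\end{equation}
In the other direction we use the inequality in \eqref{poisson}, and the fact
that \eqref{Ak} with $J_k$ in place of $I_k$ is at most $A(u)$ for every $u>0$.
For all $s,t>0$ we get
\begin{equation}\label{upper}
Z_R^2\,\Phi\cR G_{J_k}(s,t)
\le e^{8\eta}(s+2\eta)(t+2\eta)\,K(s+2\eta,t+2\eta)f.
\end{equation}

\smallskip
\emph{Step 3: exchanging the two prime powers for larger ones.} With $\Delta$
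as in Lemma~\ref{mart}, put
\[
D(y,a,b)=\Delta\bigl(S_aS_b\,g_{k-1,y},\ g_{k,y+a+b}\bigr),\qquad
e_k=\frac1{Y^2}\int\!\iint_{J_k^2}\|D(y,a,b)\|_q^q\,da\,db\,d\nu(y).
\]
If $U_{k-1}=y$ and $\Pi_k=\{a,b\}$, then $\Delta(V_{k-1},V_k)$ is the value of
$D(y,a,b)$ at $T_{m_k}^{-1}x$. The process $\Pi_k$ is independent of $U_{k-1}$,
and its two-point configurations have probability density $\gg Y^{-2}$ on
$J_k^2$. So \eqref{energy} implies
\begin{equation}\label{ek}
\sum_ke_k\ll_\eta\|f\|_q^q.
\end{equation}

Let $a,b\in I_k$ and $0\le r\le\eta Y$. The pairs $(a,b+r)$ and $(a+r,b)$ lie
in $J_k^2$ and have the same sum. Comparing both with $g_{k,y+a+b+r}$, we get
\[
S_aS_{b+r}\,g_{k-1,y}\le e^{2\eta}S_{a+r}S_b\,g_{k-1,y}
+D(y,a,b+r)+e^\eta D(y,a+r,b).
\]
Applying $S_b^{-1}S_{b+r}^{-1}$ gives
\[
S_aS_b^{-1}g_{k-1,y}\le e^{2\eta}S_{a+r}S_{b+r}^{-1}\,g_{k-1,y}
+D'(y,a,b,r),
\]
where $D'(y,a,b,r)=2S_b^{-1}S_{b+r}^{-1}\bigl(D(y,a,b+r)+D(y,a+r,b)\bigr)$.
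Take $a=s-y$ and $b=t$, integrate with respect to $\nu$, and average over $r$.
The result is
\begin{equation}\label{shift}
G_{I_k}(s,t)\le\frac{e^{2\eta}}{\eta Y}\int_0^{\eta Y}G_{J_k}(s+r,t+r)\,dr
+H_k(s,t),
\end{equation}
where
\[
H_k(s,t)=\frac{\one_{I_k}(t)}{\eta Y}\int_0^{\eta Y}\!\!\int
\one_{I_k}(s-y)\,D'(y,s-y,t,r)\,d\nu(y)\,dr.
\]
Jensen's inequality gives $\|H_k\|_{L^q(X\times\R^2)}^q\ll Y^2e_k$. Put
$E_k''=\sup_t\Phi\cR H_k(t+w,t)$. By \eqref{factor} and Lemma~\ref{trace},
\begin{equation}\label{E2}
\|E_k''\|_q^q\ll R^{-2}Y^2e_k\le e_k.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The positive operator $\Phi\cR$ commutes with
translations of $\R^2$. Apply it to \eqref{shift}, and use \eqref{lower},
\eqref{upper} and $Z_R^2\asymp uv$. This gives
\[
A_k(u)A_k^*(v)f\le\frac{e^{18\eta}}{\eta Y}\int_{4\eta}^{4\eta+\eta Y}
\frac{(u+r)(v+r)}{uv}\,K(u+r,v+r)f\,dr+CE_k''
\]
with an absolute constant $C$. Since $u,v\ge Y/2\ge4$, the fraction under the
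integral is at most $e^{6\eta}$. Hence \eqref{comp} holds with
$E_k=E_k'+CE_k''$. The bound for $\sum\|E_k\|_q^q$ follows from \eqref{E1},
\eqref{ek} and \eqref{E2}.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of the convergence part of Theorem~\ref{th1}]
Put $w=\log\alpha$. By interpolation with $L^\infty$ it suffices to prove
\eqref{max} for $p=q\in(p_0,2]$. By monotone convergence we may take $f$
bounded and non-negative. Let $\eta=1/2$. By \eqref{mono} it is enough to
estimate the supremum of $K(v+w,v)f$ over non-negative $v\in\eta\Z$. There are
$O(1+|w|)$ such values up to $\max(2^{k_0},4|w|)$, and each contributes at most
$\|f\|_q$ to the norm. For all larger values, Lemma~\ref{compare} gives
\[
K(v+w,v)f\ll\sup_{Y\ge1+|w|}L_Yf+\Bigl(\sum_kE_k^q\Bigr)^{1/q}.
\]
Now \eqref{max} follows from Lemmas~\ref{logmeans} and~\ref{compare}.

Next let $0\le f\le1$, and let $\bar f=\lim_YL_Yf$, which exists almost
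everywhere by Lemma~\ref{logmeans}. Fix $0<\eta\le1/2$. Almost everywhere, and
uniformly for $y\in[Y,3Y]$,
\[
\frac1{\eta Y}\int_y^{y+\eta Y}K(t+w,t)f\,dt
=\frac{(y+\eta Y)L_{y+\eta Y}f-yL_yf}{\eta Y}\longrightarrow\bar f
\qquad(Y\to\infty).
\]
Also $E_k\to0$ almost everywhere. So \eqref{comp} and \eqref{mono} imply
$\limsup_{v\to\infty}K(v+w,v)f\le e^{26\eta}\bar f$. Letting $\eta\to0$ along a
sequence, we see that the upper limit is at most $\bar f$ almost everywhere.
Since $K(v+w,v)1\to1$, the same argument for $1-f$ shows that the lower limit
is at least $\bar f$.

Thus the averages converge almost everywhere for all bounded $f$. By
\eqref{max}, the functions for which they converge almost everywhere form a
closed subspace of $L^p$, and this subspace is therefore all of $L^p$.
\end{proof}

\begin{proof}[Proof of the optimality of Theorem~\ref{th1}]
Let $q=p_0$ and $h=h(q)$. For $N\in\N$ let $\mathcal D_N$ be the set of pairs
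$(m,n)$ with $N/2<m<n\le N$ and $mn$ squarefree, and put
\[
B_N=N^{-2}\sum_{(m,n)\in\mathcal D_N}T_{m/n}.
\]
Then $B_Nf\le M_{N,1}f$ for $f\ge0$. Write $\omega(n)$ for the number of prime
factors of $n$. We claim that, for large $N$,
\begin{equation}\label{count}
N^{-2}\sum_{(m,n)\in\mathcal D_N}h^{\omega(mn)}\gg(\log N)^{2h-2}.
\end{equation}
Take $m=m'\ell$ and $n=n'\ell'$, where $m'n'\le N^{1/3}$ is squarefree and
$\ell,\ell'$ are distinct primes with $N/2<m\le3N/4<n\le N$. These primes
exceed $N^{1/2}$, so the resulting pairs are distinct and belong to
$\mathcal D_N$. By the prime number theorem there are
$\gg N^2/(m'n'\log^2N)$ choices of $(\ell,\ell')$. Hence the left-hand side of
\eqref{count} is
\[
\gg\frac1{\log^2N}\sum_{\substack{r\le N^{1/3}\\ r\text{ squarefree}}}
\frac{(2h)^{\omega(r)}}r.
\]
Consider all squarefree $r$ composed of primes up to $N^c$, with weights
$(2h)^{\omega(r)}/r$. By Mertens's estimates their total weight is
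$\asymp(c\log N)^{2h}$, and the weighted mean of $\log r$ is $O(c\log N)$. For
a small absolute constant $c>0$, at least half of the weight therefore comes
from $r\le N^{1/3}$. This proves \eqref{count}.

Now take the system and the function $f_Y$ from \eqref{extremal}. The variable
$\Psi$ is uniformly distributed and independent of $\sigma$. With
$\Theta=\E\,\vartheta^{q|\sigma|}$ we thus have $\|f_Y\|_q^q=2\Theta/Y$. Let
$j_0$ be a large constant, let $j_0\le j\le Y$, and put $N=\lfloor e^j\rfloor$.
Then $2j-2<\log mn\le2j$ on $\mathcal D_N$. On the set where
$\Psi\in[-2j,-2j+2)$ we therefore have
\[
B_Nf_Y\ge\vartheta^{|\sigma|}\,\Xi_j(\sigma),\qquad
\Xi_j(\sigma)=N^{-2}\sum_{(m,n)\in\mathcal D_N}\ \prod_{\ell\mid mn}
\vartheta\,\one(\sigma_\ell=0).
\]
These sets are disjoint, and each has measure $1/Y$.

Let $\E'$ denote expectation with respect to the density
$\vartheta^{q|\sigma|}/\Theta$. Under it the $\sigma_\ell$ are independent, and
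\[
\E'\,\vartheta\,\one(\sigma_\ell=0)=\frac\vartheta{1+\vartheta^q}=h.
\]
So \eqref{count} and \eqref{p0} give $\E'\Xi_j\gg j^{2h-2}=j^{-1/q}$. By
Jensen's inequality,
\[
\Bigl\|\sup_NB_Nf_Y\Bigr\|_q^q\ge\frac\Theta Y\sum_{j=j_0}^Y(\E'\Xi_j)^q
\gg\|f_Y\|_q^q\sum_{j=j_0}^Y\frac1j.
\]
Thus statement (b) of Section~\ref{role} fails for $(B_N)$ at the exponent
$p_0$, and hence so does (c).

On the logarithmic rotation, the operator $f\mapsto\sup_N|B_Nf|$ is therefore
unbounded on $L^{p_0}$. It is bounded on $L^\infty$, so by the Marcinkiewicz
interpolation theorem it is not of weak type $(p,p)$ for any $1\le p<p_0$. In
particular, \eqref{max} fails for $1\le p\le p_0$.

Stein's theorem~\cite{stein1} states the following. If $1\le p\le2$, and the
maximal operator of a sequence of bounded translation-invariant linear
operators on $L^p(\R/\Z)$ is not of weak type $(p,p)$, then it is infinite
almost everywhere for some function in $L^p$. Taking absolute values, we obtain
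for each $p<p_0$ a non-negative $F\in L^p(\R/\Z)$ with
\begin{equation}\label{diverge}
\limsup_{N\to\infty}B_NF=\infty\qquad\text{almost everywhere.}
\end{equation}
Since $B_NF\le M_{N,1}F$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We apply Theorem~\ref{th1} to the logarithmic rotation. Let $f\ge0$, and put
$P_i=(e^{-i-1},e^{-i}]$ for $i\ge0$. Let $F_i$ be the function of period one
with $F_i(\log x)=f(x)$ for $x\in P_i$. Then
$\|F_i\|_p^p\asymp e^i\int_{P_i}f^p$.

If $r=m/n\in\cF_N\cap P_j$ is in lowest terms and $x\in P_i$, then
$m\le e^{-j}N$ and $rx\in P_{i+j}\cup P_{i+j+1}$. Since $\#\cF_N\gg N^2$, we
get
\[
\frac1{\#\cF_N}\sum_{r\in\cF_N\cap P_j}f(rx)
\ll e^{-j}\,M_{N,e^{-j}}(F_{i+j}+F_{i+j+1})(\log x)\qquad(x\in P_i).
\]
By \eqref{max}, the supremum over $N$ of the left-hand side has $L^p(0,1)$ norm
\[
\ll(1+j)e^{-j}\Bigl(\sum_{i\ge0}e^{-i}\,\|F_{i+j}+F_{i+j+1}\|_p^p\Bigr)^{1/p}
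\ll(1+j)\,e^{-j(1-1/p)}\,\|f\|_p.
\]
Summing over $j\ge0$ proves \eqref{fareymax}.

For $f$ continuous on $[0,1]$, relation \eqref{farey} holds at every $x$,
because the Farey fractions are uniformly distributed. Its right-hand side
defines a bounded operator on $L^p(0,1)$, by Hardy's inequality. Approximation
and \eqref{fareymax} now give \eqref{farey} for all $f\in L^p(0,1)$.

For $p<p_0$, take $F$ from \eqref{diverge} and put $f(x)=F(\log x)$. Then
$\int_0^1f^p=\int_{-\infty}^0F(t)^pe^t\,dt<\infty$. The fractions $m/n$ with
$(m,n)\in\mathcal D_N$ are distinct elements of $\cF_N$, and $\#\cF_N\le N^2$.
So the average in \eqref{farey} is at least $B_NF(\log x)$, which is unbounded
for almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We may assume $p<\infty$. Let $X$ be the compact group of characters $\chi$ of
the discrete additive group $\Q$, with Haar measure, and put
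$(T_r\chi)(s)=\chi(rs)$. This is a system. Define $\pi:X\to\R/\Z$ by
$e_1(\pi(\chi))=\chi(1)$, where $e_j$ is the $j$th character of $\R/\Z$. Then
$\pi$ preserves measure, and
\[
\E\bigl(T_{m/n}(f\circ\pi)\mid\pi=x\bigr)
=\frac1n\sum_{a=0}^{n-1}f\Bigl(\frac{m(x+a)}n\Bigr).
\]
Indeed, for $f=e_j$ both sides equal $e_{jm/n}(x)$ if $n\mid jm$ and vanish
otherwise, and both define contractions on $L^p$. Conditional expectation is a
positive contraction, so \eqref{max} gives
$\|\sup_N|D_N^*D_Nf|\|_p\ll\|f\|_p$.

For $j\ne0$, the divisor bound shows that
\[
|D_N^*D_Ne_j|\le N^{-2}\,\#\{m,n\le N:\ n\mid jm\}\longrightarrow0.
\]
Hence the theorem holds for trigonometric polynomials, and the maximal
inequality extends it to $L^p(\R/\Z)$.
\end{proof}

\end{document}
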